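\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}

\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\l{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\uu{\mathfrak{u}}
\def\ph{\varphi}
\def\e{\tfrac{1}{2}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\ad}{ad}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\done}{\hfill$\square$\medskip}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\title{A short proof of the classification of dynamical r-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of O.~Schiffmann (\cite{S},
Theorem~4) which classifies, by generalized Belavin-Drinfeld triples, the non
skew-symmetric dynamical r-matrices on a commutative subalgebra $\l$ of a simple
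Lie algebra $\g$, when $\l$ contains a regular semisimple element. The value of
a solution at one point defines a Lagrangian subalgebra of $\g\oplus\g$. We read
the triple from the weights of its Cartan part, and we define the polarization
by an explicit rule. The proof needs neither the structure theory of coisotropic
or Lagrangian subalgebras nor the eigenspace analysis of A.~Belavin and
V.~Drinfeld (\cite{BD}). It uses the Poincar\'e lemma and textbook facts on root
systems.
\end{abstract}

\section{The Dynamical Yang-Baxter Equation}

\paragraph{Notations:} Throughout, $\g$ is a simple complex Lie algebra,
$(\,,\,)$ is any nondegenerate invariant form on it, and $\Omega\in S^2\g$ is
the inverse of this form. We fix a commutative subalgebra $\l$ which contains a
regular semisimple element and on which $(\,,\,)$ is nondegenerate. Its
centralizer is a Cartan subalgebra $\h$, with root system $\Delta$. No root
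vanishes on $\l$. Put
$$\h_0=\h\cap\l^\perp,\qquad
\m=\l^\perp=\h_0\oplus\bigoplus_{\alpha\in\Delta}\g_\alpha ,$$
and let $\pi:\g\to\m$ be the projection along $\l$. The form identifies $\h^*$
with $\h$ and $\l^*$ with $\l$. We write $\omega(x,y,z)=([x,y],z)$ for the
Cartan 3-form.

Let $D\subset\l^*$ be a polydisc with center $\lambda_0$. It may be open or
formal; functions on $D$ are accordingly holomorphic functions or formal power
series. For $z\in\g$, we denote by $\partial_z$ the derivative in the direction
$(z,\cdot)_{|\l}\in\l^*$. Thus $\partial_z=0$ for $z\in\m$.

\paragraph{Definition:} A \emph{dynamical r-matrix} is a function
$r:D\to(\g\otimes\g)^\l$ with $r+r^{21}=\Omega$ which solves the Classical
Dynamical Yang-Baxter Equation (CDYBE)
\begin{equation}\label{E:cdybe}
\sum_i\Big(x_i^{(1)}\frac{\partial r^{23}}{\partial x_i}
+x_i^{(2)}\frac{\partial r^{31}}{\partial x_i}
+x_i^{(3)}\frac{\partial r^{12}}{\partial x_i}\Big)
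+[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0,
\end{equation}
where $(x_i)$ is a basis of $\l$. It is \emph{reduced} if $r-r^{21}$ takes its
values in $\m\otimes\m$.

\paragraph{Remark:} Since the form can be rescaled, this definition covers every
nonzero coupling constant. The solutions were classified by P.~Etingof and
A.~Varchenko for $\l=\h$ (\cite{EV}), and by Schiffmann in the present setting
(\cite{S}). The model for the latter result is the classification of constant
solutions in \cite{BD}. See \cite{ES} for a survey. Appendix~A of \cite{ES}
extends the classification to subalgebras without regular elements, which we do
not consider here.

\paragraph{}We will work with operators rather than tensors. Write
$r=\e\Omega+(\ph\otimes1)\Omega$ and $\ph_\pm=\ph\pm\e$. The condition
$r+r^{21}=\Omega$ says that $\ph\in\mathrm{End}\,\g$ is skew, and
$\l$-invariance says that $\ph$ commutes with $\ad\l$. In particular, $\ph$
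preserves $\h$ and $\bigoplus_\alpha\g_\alpha$. We have
$(r,x\otimes y)=(x,\ph_+y)=-(\ph_-x,y)$, so the three commutators
in~(\ref{E:cdybe}), paired with $x\otimes y\otimes z$, give
$$\omega(x,\ph_+y,\ph_+z)+\omega(\ph_-x,y,\ph_+z)+\omega(\ph_-x,\ph_-y,z).$$
The terms linear in $\ph$ cancel. Hence the CDYBE is the vanishing, for all
$x,y,z\in\g$, of
\begin{equation}\label{E:op}
E_\ph(x,y,z)=\sum_{\mathrm{cyc}}\Big(\big(x,(\partial_z\ph)y\big)
+\omega(\ph x,\ph y,z)\Big)+\tfrac14\,\omega(x,y,z),
\end{equation}
where the sum is over the cyclic permutations of $x,y,z$. We call an operator
\emph{reduced} if it is skew, commutes with $\ad\l$ and vanishes on $\l$. Then
$r$ is reduced exactly when $\ph$ is.

\section{Generalized Belavin-Drinfeld triples}

\paragraph{Notations:} Choose $e_\alpha\in\g_\alpha$ with
$(e_\alpha,e_{-\alpha})=1$, so that $[e_\alpha,e_{-\alpha}]=\alpha$. A
polarization $\g=\n_+\oplus\h\oplus\n_-$ has positive roots $\Delta_+$ and
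simple roots $\Pi$. For $\Gamma\subset\Pi$ we put
$\gen\Gamma=\Z\Gamma\cap\Delta$, and $\g_\Gamma$ is the subalgebra generated by
the $e_{\pm\alpha}$, $\alpha\in\Gamma$. A set $P\subset\Delta$ is \emph{closed}
if $(P+P)\cap\Delta\subset P$. The following facts are standard (see \cite{H},
\S8 for the first one and \cite{Bou}, chap.~VI, \S1.7 for the others).
\begin{enumerate}
\item[(R1)] On the real span of $\Delta$, the form is a nonzero multiple of a
positive definite form. If $\alpha,\beta,\alpha+\beta\in\Delta$, then
$[\g_\alpha,\g_\beta]=\g_{\alpha+\beta}$.
\item[(R2)] A closed set $P$ with $\Delta=P\sqcup(-P)$ is the set of positive
roots of a polarization.
\item[(R3)] A closed set containing $\Delta_+$ is equal to
$\Delta_+\cup\gen\Gamma$ for some $\Gamma\subset\Pi$.
\end{enumerate}

\paragraph{Definition (\cite{S}):} Given a polarization, a \emph{generalized
Belavin-Drinfeld triple} consists of two subsets $\Gamma_1,\Gamma_2\subset\Pi$
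and a bijection $\tau:\Gamma_1\to\Gamma_2$ which preserves inner products. It is
\emph{$\l$-graded} if $\alpha-\tau\alpha\in\h_0$ for all $\alpha\in\Gamma_1$.

\paragraph{}Extend $\tau$ linearly, and let $c=(c_\alpha)_{\alpha\in\Gamma_1}$
be a family of nonzero scalars. By the isomorphism theorem for semisimple Lie
algebras (\cite{H}, \S14.2), there is a unique Lie algebra isomorphism
$$\tau_c:\g_{\Gamma_1}\to\g_{\Gamma_2},\qquad
e_{\pm\alpha}\mapsto c_\alpha^{\pm1}e_{\pm\tau\alpha}\quad(\alpha\in\Gamma_1).$$
For $\alpha\in\gen{\Gamma_1}$, it sends $\alpha$ to $\tau\alpha$ and $\g_\alpha$
to $\g_{\tau\alpha}$. Applying it to $[e_\alpha,e_{-\alpha}]=\alpha$, we see
that it preserves the form. The maps $\tau_c$ are exactly the isomorphisms
which \cite{S} attaches to choices of Chevalley generators in $\g_{\Gamma_1}$
and in $\g_{\Gamma_2}$.

\section{Gauge transformations}

\paragraph{}For a function $f:D\to\h$, the gauge transformation by $g=e^f$
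(\cite{EV}) is
$$r^g=(A\otimes A)(r-\overline\eta+\overline\eta^{21}),\qquad
A=e^{\ad f},\qquad
\overline\eta=\sum_ix_i\otimes\frac{\partial f}{\partial x_i}.$$
The next proposition, and the use of the Poincar\'e lemma in its proof, come
from \cite{EV} and \cite{S}. We include the verification for completeness.

\begin{prop}\label{P:gauge}
If $r$ is a dynamical r-matrix then so is $r^g$, and $f$ can be chosen so that
$r^g$ is reduced.
\end{prop}

\pf Put $Fx=\partial_xf$ and $B=F-F^*$. The operator attached to $r^g$ is
$\ph^g=A(\ph+B)A^{-1}$. The adjoint $F^*$ takes values in $\l$. The operator $B$
takes values in $\h$ and kills the root spaces, so it commutes with $\ad\h$.
Thus $\ph^g$ is skew and commutes with $\ad\l$. For $h\in\h$ we have
$$\omega(\ph x,y,h)+\omega(x,\ph y,h)=-(x,[\ad h,\ph]y).$$
We use this with $h=Bz$, together with $\omega(Bx,By,z)=0$ and
$\partial_{Az}=\partial_z$, to obtain
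$$E_{\ph^g}(Ax,Ay,Az)-E_\ph(x,y,z)
=\sum_{\mathrm{cyc}}\big(x,(\partial_zB)y\big)
+\sum_{\mathrm{cyc}}\big(x,[\ad(Fz-Bz),\ph]y\big).$$
The first sum is zero by the symmetry of the second derivatives of $f$. The
second is zero because $Fz-Bz=F^*z\in\l$. This proves the first claim.

For $x,y\in\h$ put $\sigma(x,y)=(x,\ph y)$. On $\h$, the equation $E_\ph=0$
reads $\sum_{\mathrm{cyc}}\partial_z\sigma(x,y)=0$. So $\sigma_{|\l\times\l}$ is
a closed 2-form on $D$, and $\sigma(\cdot,y)_{|\l}$ is a closed 1-form for each
$y\in\h_0$. Primitives of these forms provide the $\l$-component and the
$\h_0$-component of a function $f$ such that
$$\sigma(x,y)=(\partial_xf,y)-(\partial_yf,x)=-(x,By)
\qquad(x\in\l,\ y\in\h).$$
Since $\ph+B$ is skew and preserves $\h$, it vanishes on $\l$. Hence so does
$\ph^g$. \done

\section{Classification of dynamical r-matrices}

\subsection{Statement of the theorem}

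\paragraph{Definition:} A \emph{datum} consists of a polarization, an
$\l$-graded generalized Belavin-Drinfeld triple $(\Gamma_1,\Gamma_2,\tau)$, a
family $c$ as above, and an element $r_0\in\Lambda^2\h_0$ such that
\begin{equation}\label{E:r0}
(\tau\alpha\otimes1)r_0+(1\otimes\alpha)r_0
=\e\big((\alpha+\tau\alpha)\otimes1\big)\Omega_{\h_0}
\qquad(\alpha\in\Gamma_1).
\end{equation}
Here $\Omega_{\h_0}$ is the inverse of the form on $\h_0$.

\paragraph{}Given a datum, define $\theta(\lambda)\in\mathrm{End}\,\n_+$ by
$$\theta(\lambda)e_\alpha=e^{-(\alpha,\lambda)}\tau_c(e_\alpha)
\quad\text{if }\alpha\in\gen{\Gamma_1},\qquad
\theta(\lambda)e_\alpha=0\quad\text{otherwise}.$$
This operator commutes with $\ad\l$. Hence $\det(1-\theta(\lambda))$ is a
product of factors $1-\kappa e^{-(\alpha,\lambda)}$, with $\kappa\in\C$ and
$\alpha\in\Delta_+$, none of which vanishes identically. We may therefore
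consider the meromorphic function
$$K(\lambda)=\frac12+\frac{\theta(\lambda)}{1-\theta(\lambda)}.$$

\begin{theo}[Schiffmann]\label{T:main} With $\g$ and $\l$ as in Section 1, the
following hold.
\begin{enumerate}
\item Every dynamical r-matrix is gauge equivalent to a reduced one.
\item For every datum, the function
\begin{equation}\label{E:r}
r(\lambda)=\e\Omega+r_0
+\sum_{\alpha\in\Delta_+}K(\lambda)(e_\alpha)\wedge e_{-\alpha}
\end{equation}
is a reduced dynamical r-matrix away from its poles.
\item Every reduced dynamical r-matrix is given by~(\ref{E:r}) for some datum.
\end{enumerate}
\end{theo}

Here $a\wedge b=a\otimes b-b\otimes a$. Since $K(\lambda)e_\alpha=\e e_\alpha$
for $\alpha\notin\gen{\Gamma_1}$, formula~(\ref{E:r}) is that of \cite{S},
Theorem~4. The skew-symmetry of $r_0$, which is implicit in that statement, is
forced by $r+r^{21}=\Omega$. Part~1 is Proposition~\ref{P:gauge}. Parts 2 and 3
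are proved in Sections~\ref{S:constr} and~\ref{S:class}.

\paragraph{Remark:} The difficulty of the theorem lies in part~3. In \cite{S}
one forms the Cayley transform of $\ph$, which is an isomorphism between two
subquotients of $\g$. A structure theorem on subalgebras containing their
orthogonal then produces two parabolic subalgebras. The generalized eigenspaces
of $\ph$ are handled by the proofs of Lemma~12.3 and Theorem~12.6 of \cite{BD},
and the polarization is reached after two corrections by Weyl group elements.
Lemmas~\ref{L:weights} and~\ref{L:pol} below replace these steps.

The passage to Lagrangian subalgebras of $\g\oplus\g$ is known. It goes back to
Drinfeld (\cite{Dr}), and was applied to the CDYBE with $\l=\h$ by J.-H.~Lu
(\cite{Lu}) and by Z.-J.~Liu and P.~Xu (\cite{LX}), who used it to reprove the
classification of \cite{EV}; see \cite{KS} for other $\l$. The subalgebras
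(\ref{E:L}) below belong to E.~Karolinsky's classification (\cite{Ka}). S.~Evens
and Lu (\cite{EL}) recover the Belavin-Drinfeld theorem from that
classification by an inductive study of orbits. We use none of these results.
The two arguments which we have not found in the literature are the weight
argument of Lemma~\ref{L:weights} and the use of $\omega$ in Lemma~\ref{L:pol}.

\subsection{The Lagrangian subalgebra of a solution}

\paragraph{}We write the elements of the Lie algebra $\g\oplus\g$ as $(a;b)$,
and equip it with the invariant form $Q\big((a;b),(a';b')\big)=(a,a')-(b,b')$.
A subspace $W$ is \emph{Lagrangian} if $W=W^\perp$. Such a subspace is a
subalgebra if and only if $Q([W,W],W)=0$, that is,
\begin{equation}\label{E:omega}
\omega(x,y,z)=\omega(x',y',z')\qquad
\text{for all }(x;x'),\ (y;y'),\ (z;z')\in W.
\end{equation}
To a reduced operator $\ph$ we attach
$$W(\ph)=\{(\ph_+x+k\,;\,\ph_-x+k)\ |\ x\in\m,\ k\in\l\}.$$
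This subspace has dimension $\dim\g$, and it is isotropic because $\ph$ is skew.
So it is Lagrangian. From the definition,
\begin{equation}\label{E:member}
(a;b)\in W(\ph)\iff a-b\in\m\ \text{ and }\ \ph(a-b)=\e\,\pi(a+b).
\end{equation}
In particular $W(\ph)$ determines $\ph$, and
\begin{equation}\label{E:diag}
(a;a)\in W(\ph)\iff a\in\l.
\end{equation}
The following splitting of the CDYBE is the one used in \cite{S}, Section~5.1.

\begin{prop}\label{P:split}
A function $\ph$ with values in reduced operators solves the CDYBE if and only
if $W(\ph(\lambda))$ is a subalgebra for all $\lambda$ and
\begin{equation}\label{E:ric}
\partial_z\ph=-\ph_+\ph_-\ad z\qquad(z\in\l).
\end{equation}
\end{prop}

\pf By cyclic symmetry, it is enough to evaluate~(\ref{E:op}) in two cases. If
$z\in\l$, then $\ph z=0$ identically, and
$$E_\ph(x,y,z)=\big(x,(\partial_z\ph+\ph_+\ph_-\ad z)y\big)
\qquad(x,y\in\g).$$
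If $x,y,z\in\m$, the derivatives disappear, and
$$E_\ph(x,y,z)=\omega(\ph_+x,\ph_+y,\ph_+z)-\omega(\ph_-x,\ph_-y,\ph_-z).$$
The elements $(k;k)$, $k\in\l$, normalize $W(\ph)$. So the vanishing of the last
expression is equivalent to~(\ref{E:omega}). \done

When $D$ is formal, the subalgebra condition is to be read as an identity of
power series. We will only need its value at $\lambda_0$.

\subsection{Construction of the solutions}\label{S:constr}

\paragraph{}For $r_0\in\Lambda^2\h_0$, let $\ph_0$ be the skew operator
$y\mapsto(1\otimes y)r_0$ on $\h$, and put
$$V(r_0)=\{(\ph_0x+\e x+k\,;\,\ph_0x-\e x+k)\ |\ x\in\h_0,\ k\in\l\}.$$
This is a Lagrangian subspace of $\h\oplus\h$. Equation~(\ref{E:r0}) reads
$\ph_0(\alpha-\tau\alpha)=\e\pi(\alpha+\tau\alpha)$. Hence, as
in~(\ref{E:member}), a triple is $\l$-graded and satisfies~(\ref{E:r0}) if and
only if
\begin{equation}\label{E:V}
(\alpha;\tau\alpha)\in V(r_0)\qquad(\alpha\in\Gamma_1).
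\end{equation}

Fix a datum. The operator $\ph(\lambda)$ attached to~(\ref{E:r}) preserves
$\n_+$, $\h$ and $\n_-$. It equals $K(\lambda)$ on $\n_+$ and $\ph_0$ on $\h$,
and it is reduced. Let $\uu_1$ be spanned by the $e_\alpha$ with
$\alpha\in\Delta_+\setminus\gen{\Gamma_1}$, and $\uu_2$ by the $e_{-\alpha}$
with $\alpha\in\Delta_+\setminus\gen{\Gamma_2}$. Put
\begin{equation}\label{E:L}
L_c=V(r_0)+\mathrm{graph}(\tau_c)+(\uu_1\oplus\uu_2)\ \subset\ \g\oplus\g.
\end{equation}

\begin{lem}\label{L:model}
The space $L_c$ is a Lagrangian subalgebra. If $1-\theta(0)$ is invertible, then
$L_c=W(\ph(0))$.
\end{lem}

\pf The graph of $\tau_c$ is an isotropic subalgebra, whose Cartan part lies in
$V(r_0)$ by~(\ref{E:V}). For $(h;h')\in V(r_0)$ and $\alpha\in\gen{\Gamma_1}$,
the isotropy of $V(r_0)$ gives $(\alpha,h)=(\tau\alpha,h')$. So $V(r_0)$
normalizes the graph, and their sum is an isotropic subalgebra. This sum lies in
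$(\h+\g_{\Gamma_1})\oplus(\h+\g_{\Gamma_2})$, which normalizes the isotropic
subalgebra $\uu_1\oplus\uu_2$ and is orthogonal to it. Thus $L_c$ is an
isotropic subalgebra. Its dimension is
$\dim\h+|\gen{\Gamma_1}|+\dim\uu_1+\dim\uu_2=\dim\g$.

Each of the Lagrangian subspaces $L_c$ and $W(\ph(0))$ is the sum of its
intersections with $\n_+\oplus\n_+$, $\h\oplus\h$ and $\n_-\oplus\n_-$. On
$\n_+$ we have
\begin{equation}\label{E:pm}
\ph_+=(1-\theta)^{-1},\qquad\ph_-=\theta(1-\theta)^{-1}.
\end{equation}
So in both cases the first intersection is the graph of $\theta(0)$ and the
second is $V(r_0)$. The third is the orthogonal of the first in
$\n_-\oplus\n_-$. \done

\noindent{\bf Proof of part 2:} The operator $\theta(\lambda)$ is the operator
$\theta(0)$ of the family $(e^{-(\alpha,\lambda)}c_\alpha)$. By
Lemma~\ref{L:model}, $W(\ph(\lambda))$ is therefore a subalgebra whenever
$1-\theta(\lambda)$ is invertible. On $\n_+$, equation~(\ref{E:ric}) follows
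from~(\ref{E:pm}) and $\partial_z\theta=-\theta\ad z$. Both sides
of~(\ref{E:ric}) are skew, preserve $\n_\pm$ and vanish on $\h$, so they agree
on $\g$. Proposition~\ref{P:split} now applies. \done

\subsection{Construction of the triple and of the polarization}\label{S:class}

\paragraph{}Let $r$ be a reduced dynamical r-matrix, with operator $\ph$. By
Proposition~\ref{P:split}, $W=W(\ph(\lambda_0))$ is a Lagrangian subalgebra. Let
$r_0\in\Lambda^2\h_0$ correspond to $\ph(\lambda_0)_{|\h}$. Then
$V=W\cap(\h\oplus\h)$ is equal to $V(r_0)$, so it is its own orthogonal in
$\h\oplus\h$. We decompose $W$ under $V$, which separates the roots even when
$\l$ does not.

\begin{lem}\label{L:weights}
There are partitions $\Delta=N_i\sqcup\Phi_i\sqcup(-N_i)$ for $i=1,2$, a
bijection $\tau:\Phi_1\to\Phi_2$ and scalars $c_\alpha\neq0$ such that $W$ is
spanned by $V$ and the vectors
$$(e_\alpha;0),\ \alpha\in N_1,\qquad(0;e_\beta),\ \beta\in N_2,\qquad
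(e_\alpha;c_\alpha e_{\tau\alpha}),\ \alpha\in\Phi_1.$$
Moreover, $(\alpha;\tau\alpha)\in V$ for all $\alpha\in\Phi_1$.
\end{lem}

\pf An element $v\in V$ acts on $(e_\alpha;0)$ by the scalar $Q((\alpha;0),v)$,
and on $(0;e_\beta)$ by $-Q((0;\beta),v)$. Suppose that
$\alpha,\alpha'\in\Delta\cup\{0\}$ give the same weight of $V$ in the first
summand. Then $(\alpha-\alpha';0)$ is orthogonal to $V$, so it lies in $V$ and
is isotropic. By (R1), $\alpha=\alpha'$. The same holds in the second summand.
Thus the zero weight space is $\h\oplus\h$, and every other weight space is of
the form $\g_\alpha\oplus0$, $0\oplus\g_\beta$ or $\g_\alpha\oplus\g_\beta$. In
the last case $(\alpha;\beta)$ is orthogonal to $V$, hence lies in $V$.

Since $[V,W]\subset W$, the space $W$ is the sum of its intersections with the
weight spaces. For a nonzero weight, this intersection is spanned either by some
of the vectors $(e_\alpha;0)$, $(0;e_\beta)$, or by one vector
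$(e_\alpha;c_\alpha e_\beta)$ with $c_\alpha\ne0$. This defines $N_i$, $\Phi_i$
and the bijection $\tau$, with $N_i\cap\Phi_i=\emptyset$. Finally, $W=W^\perp$
gives
$$\alpha\in N_1\iff(e_\alpha;0)\perp W\iff-\alpha\notin N_1\cup\Phi_1.$$
So $-N_1$ is the complement of $N_1\cup\Phi_1$, and likewise for $i=2$. \done

Since $V$ is isotropic, $\tau$ preserves inner products. By (R1) it extends to a
linear isometry between the real spans of $\Phi_1$ and $\Phi_2$.
By~(\ref{E:member}), $\alpha$ and $\tau\alpha$ agree on $\l$.

Given $\alpha\in\Delta$, form the sequence
$\alpha,\tau\alpha,\tau^2\alpha,\dots$ for as long as it is defined. As $\tau$
is injective, there are two possibilities. Either the sequence returns to
$\alpha$, and we call $\alpha$ \emph{periodic}; or its terms are distinct and it
\emph{ends} at a root outside $\Phi_1$, that is, in $N_1$ or in $-N_1$. No root
vanishes on $\l$, so we can choose $\xi\in\l$ with
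$\mathrm{Re}\,(\alpha,\xi)\neq0$ for all $\alpha\in\Delta$. Put
\begin{equation}\label{E:pos}
\Delta_+=\{\alpha\ |\ \text{the sequence of $\alpha$ ends in $N_1$}\}\ \cup\
\{\alpha\text{ periodic}\ |\ \mathrm{Re}\,(\alpha,\xi)>0\}.
\end{equation}
(The periodic roots are also ordered by their $\l$-weights in \cite{S}.) By
construction $\Delta=\Delta_+\sqcup(-\Delta_+)$ and $N_1\subset\Delta_+$.
Moreover, a root $\alpha\in\Phi_1$ lies in $\Delta_+$ if and only if
$\tau\alpha$ does.

\begin{lem}\label{L:pol}
The set $\Delta_+$ is closed, and $N_2\subset-\Delta_+$.
\end{lem}

\pf By Lemma~\ref{L:weights}, each $\alpha\in\Delta_+$ gives an infinite chain
$x_0=e_\alpha,x_1,x_2,\dots$ with $(x_n;x_{n+1})\in W$ for all $n$. Here $x_n$
is a nonzero multiple of $e_{\tau^n\alpha}$ as long as $\tau^n\alpha$ is
defined, and $x_n=0$ afterwards.

If $\Delta_+$ is not closed, there are $\alpha,\beta,\gamma\in\Delta_+$ with
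$\alpha+\beta+\gamma=0$. Let $(x_n)$, $(y_n)$, $(z_n)$ be their chains.
By~(\ref{E:omega}) and (R1),
$$\omega(x_n,y_n,z_n)=\omega(e_\alpha,e_\beta,e_\gamma)\neq0
\qquad\text{for all }n.$$
No chain reaches zero, so the three roots are periodic. But then
$\mathrm{Re}\,(\alpha+\beta+\gamma,\xi)>0$, which is absurd.

Suppose next that $\alpha\in N_2\cap\Delta_+$. Since $\alpha\notin\Phi_2$, it is
not periodic. So $a=\sum_nx_n$ is a finite nonempty sum of root vectors with
distinct roots, and $a\notin\l$. However,
$$(a;a)=(0;x_0)+\sum_{n\geq0}(x_n;x_{n+1})\in W,$$
in contradiction with~(\ref{E:diag}). \done

\noindent{\bf Proof of part 3:} By Lemma~\ref{L:pol} and (R2), $\Delta_+$
defines a polarization. The set $P_i=N_i\cup\Phi_i$ consists of the roots whose
root spaces lie in the $i$-th projection of the subalgebra $W$, so it is closed.
Both $P_1$ and $-P_2$ contain $\Delta_+$, and $\Phi_i=P_i\cap(-P_i)$. By (R3)
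there are $\Gamma_1,\Gamma_2\subset\Pi$ with
$$\Phi_i=\gen{\Gamma_i},\qquad N_1=\Delta_+\setminus\gen{\Gamma_1},\qquad
-N_2=\Delta_+\setminus\gen{\Gamma_2}.$$
The linear isometry $\tau$ maps the positive roots of $\gen{\Gamma_1}$ onto
those of $\gen{\Gamma_2}$, hence $\Gamma_1$ onto $\Gamma_2$.
Condition~(\ref{E:V}) holds by Lemma~\ref{L:weights}. Together with $r_0$ and
$c=(c_\alpha)_{\alpha\in\Gamma_1}$, we have obtained a datum.

The isotropy of $W$ gives $c_\alpha c_{-\alpha}=1$. So $W$ contains the vectors
$(e_{\pm\alpha};\tau_ce_{\pm\alpha})$, $\alpha\in\Gamma_1$, which generate the
graph of $\tau_c$. Thus $W\supset L_c$, and $W=L_c$ by dimension. If $a\in\n_+$
is fixed by $\theta(0)$, then $(a;a)\in W$, and $a=0$ by~(\ref{E:diag}). So
$1-\theta(0)$ is invertible. By Lemma~\ref{L:model} and~(\ref{E:member}),
$r(\lambda_0)$ is the value of~(\ref{E:r}) at $0$.

Now replace each $c_\alpha$ by $e^{(\alpha,\lambda_0)}c_\alpha$. Then~(\ref{E:r})
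is regular at $\lambda_0$ and takes the value $r(\lambda_0)$ there. By part~2
and Proposition~\ref{P:split}, this function and $r$ both satisfy~(\ref{E:ric}).
That equation determines all the Taylor coefficients of a solution at
$\lambda_0$ from its value. Hence the two functions coincide on $D$, and
Theorem~\ref{T:main} is proved. \done

\section{Examples}

\subsection{The case $\l=\h$}

\paragraph{}An $\h$-graded triple has $\Gamma_1=\Gamma_2=\Gamma$ and
$\tau=\mathrm{Id}$. Writing $c_\alpha=e^{(\alpha,\nu)}$ with $\nu\in\h$, we get
$$K(\lambda)e_\alpha=\e\coth\big(\e(\alpha,\lambda-\nu)\big)e_\alpha
\qquad(\alpha\in\gen\Gamma\cap\Delta_+).$$
These are the solutions of \cite{EV}. The periodic roots are those of
$\gen\Gamma$, and the sequence of any other root has a single term.

\subsection{Two triples for $\mathfrak{sl}_3$}

\paragraph{}Let $\Pi=\{\alpha,\beta\}$ and $\l=\C(\alpha+\beta)$, so that
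$r_0=0$. Take all the scalars in $c$ equal to $1$, and put
$t=(\alpha,\lambda)=(\beta,\lambda)$. The two triples below illustrate the two
clauses of~(\ref{E:pos}).

For $\Gamma_1=\{\alpha\}$ and $\Gamma_2=\{\beta\}$, we have
$K(\lambda)e_\alpha=\e e_\alpha+e^{-t}e_\beta$ and $N_1=\{\beta,\alpha+\beta\}$.
No root is periodic. The rule~(\ref{E:pos}) makes $\alpha$ positive because its
sequence ends at $\beta$, and it returns the original polarization for every
$\xi$.

For the triple which exchanges $\alpha$ and $\beta$ (\cite{S}, Section~6.3), we
find
$$K(\lambda)e_\alpha=\frac{\coth t}{2}\,e_\alpha+\frac{1}{2\sinh t}\,e_\beta,
\qquad K(\lambda)e_{\alpha+\beta}=\frac{\tanh t}{2}\,e_{\alpha+\beta},$$
and symmetrically for $e_\beta$. Here every root is periodic. The rule returns
the original polarization or its opposite, according to the sign of
$\mathrm{Re}\,(\alpha,\xi)$, so this solution has the form~(\ref{E:r}) for both.

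\end{document}
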